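# Chaotic spike numbers in phase-locked bursts of two neurons with strong post-inhibitory rebound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a proof of mixed mode synchronization in a half-center oscillator of two integrate-and-fire neurons with a low-threshold calcium current. When rebound and inhibition are strong, the neurons burst in strict alternation, whatever their external currents. The number of spikes per burst grows linearly with the calcium conductance, while its fluctuations stay bounded. One number $\rho$, determined by the gating kinetics, separates two regimes. For $\rho<1$ all orbits are linearly stable. For $\rho>1$ all are unstable, and almost all have aperiodic spike numbers. We find $\rho$ in closed form for a constant inactivation time, and show that it is large whenever the reset after a spike is shallow. For $\rho>3$, chaotic alternating bursting persists in smooth conductance-based neurons with narrow spikes.

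**Simulations show that two mutually inhibitory neurons can keep a reliable alternating rhythm while the content of each burst varies unpredictably. Here both features are derived from the equations. The slow rhythm corrects errors by changing the length of a burst. A burst contains a whole number of spikes, however, so small errors go uncorrected until they add or remove a spike. Chaos appears when such errors grow, and the gating kinetics of the rebound current decide whether they do.**

## I. Introduction

Oscillators with two time scales can synchronize on the slow scale and remain irregular on the fast one [1]. In neuroscience this matters for central pattern generators, the circuits that drive rhythmic movement [2]. Their basic motif is the half-center oscillator (HCO), two neurons that inhibit each other and burst in turn. One source of the alternation is post-inhibitory rebound (PIR): inhibition removes the inactivation of a low-threshold calcium current $I_T$, which then drives the next burst [3,4].

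Nagornov, Osipov, Komarov, Pikovsky and Shilnikov [5] simulated an HCO of Hodgkin–Huxley-type neurons with fast synapses. They found that PIR promotes anti-phase bursting, and that 1:1 locking of bursts can coexist with chaotic spike patterns. Recent parameter sweeps [6] also show irregular bursting in HCOs. Their authors stress that their complexity measure does not prove chaos.

The closest analytical work is by Matveev, Bose and Nadim [7]. Under simplifying assumptions, they reduced an HCO with $I_T$ to a one-dimensional map for burst lengths and used it to study stability and multistability. Newman and Butera [8] related the discreteness of spikes to sawtooth return maps, and classified a model map of this kind by its slopes. Chaos in a single neuron with resets is analyzed in [9].

The mechanism below is a relative of micro-chaos in digital control [10]. For sampled relay systems, Kowalczyk and Glendinning [11] found that a stable cycle turns into small-scale chaos when the open-loop system is unstable. We borrow that viewpoint. In an HCO the spikes themselves do the sampling.

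We know of no earlier proof of chaotic spike numbers under locked bursts in an HCO with PIR. We prove it here for a class of such networks, together with a criterion for its occurrence and the limiting Lyapunov exponent. Neither the slow rhythm nor a reduced map is assumed. The results are asymptotic in the calcium conductance and the coupling, and they do not cover the particular parameter values simulated in [5].

Section II introduces the model and states the main theorem. Section III treats the averaged network. Section IV proves that the bursts lock, and Section V analyzes the spike patterns. Section VI evaluates the criterion, and Section VII treats neurons with smooth spikes.

## II. Basic model

We use integrate-and-fire neurons with a rebound current, in the spirit of [12,13]. Below the threshold $\theta$, for $i=1,2$,

$$
C_m\dot V_i=f_i(V_i)+g\,h_i\,m(V_i),\qquad \dot h_i=\alpha(V_i)-\gamma(V_i)h_i. \tag{1}
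$$

Here $g=g_{Ca}$, $m=m_\infty^2(V)(E_{Ca}-V)$, $\alpha=h_\infty/\tau_h$ and $\gamma=1/\tau_h$. The functions $f_1,f_2$ collect the external, leak and other instantaneous currents. They are arbitrary and may differ. All functions are smooth.

When $V_i$ reaches $\theta$, neuron $i$ fires and inhibits its partner $j$:

$$
V_i\mapsto V_r,\qquad V_j\mapsto E+e^{-G}(V_j-E),\qquad E<V_r<\theta. \tag{2}
$$

This is the effect of a fast-threshold-modulation synapse [14], as used in [5], during a narrow spike (see Section VII). The reversal potential is $E$, and $G$ is the conductance integrated over the spike and divided by $C_m$. If both neurons reach $\theta$ at once, which we call a *tie*, only the one that fired last fires.

We make the following assumption throughout.

**(R)** On $[E,\theta]$, $m$ is positive, $\gamma$ is positive and nondecreasing, and $\alpha$ is nonincreasing. Also $\alpha(E)>0$, and $\alpha=0$ on $[V_r,\theta]$.

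An isolated neuron has a stable rest state if $f_i$ has a zero with negative slope in $(V_r,\theta)$. It spikes tonically if $f_i>0$ on $[V_r,\theta]$. Thus quiescent, tonic and mixed pairs are all included.

Put

$$
\Lambda=\int_E^\theta\frac{dV}{m},\qquad s(V)=\frac1\Lambda\int_E^V\frac{dV}{m},\qquad \sigma=1-s(V_r),\qquad \varepsilon=\frac{C_m\Lambda}{g}.
$$

We regard $\alpha$ and $\gamma$ as functions of $s$. The threshold is now $s=1$ and the reset is $s=1-\sigma$. In the time $t/\varepsilon$, Eq. (1) becomes

$$
s_i'=h_i+\phi_i,\qquad h_i'=\varepsilon\,\big(\alpha(s_i)-\gamma(s_i)h_i+\psi_i\big), \tag{3}
$$

with $\phi_i=f_i/(gm)$ and $\psi_i=0$.

The proofs only require smallness of a number $\delta$ that bounds $\varepsilon$, $e^{-G}$ and the $C^2$ norms of $\phi_i(s,h)$ and $\psi_i(s,h)$ on the relevant compact set. They therefore also allow a small mismatch in $g$ and a small tail of $h_\infty$ above $V_r$.

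A *burst* is a maximal run of spikes of one neuron. Its duration is the time from its first spike to the partner's next spike. The positive numbers $\rho$ and $\nu_*$ below are defined in Section III and do not depend on $f_1,f_2,g,G$. Let $\gamma_a$ be the mean of $\gamma$ over $[1-\sigma,1]$.

**Theorem 1.** *Fix a small $\eta>0$ and $h_0\in(0,1)$. There are $g_0,G_0,C$ such that, for $g\ge g_0$ and $G\ge G_0$, the following holds for the orbits starting in $E\le V_i<\theta$, $h_0\le h_i\le1$.*

*(a) The neurons burst in strict alternation forever. After at most $C\ln(1/\varepsilon)$ bursts, every burst has a duration within $\eta$ of $\gamma_a^{-1}\ln(1/\sigma)$ and a spike number $N$ with $|\varepsilon N-\nu_*|<\eta$. Any two such bursts of the same neuron differ by at most $C$ spikes, and by at most $C\varepsilon$ in duration.*

*(b) On every orbit, the upper and lower largest Lyapunov exponents per burst are within $\eta$ of $\ln\rho$.*

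*(c) If $\rho>1$, almost every orbit has a sequence of spike numbers that is not eventually periodic. All orbits enter a trapping region $U$ of the burst map. The states of $U$ that produce any prescribed $k$ spike numbers have volume at most $C(\rho-\eta)^{-k}$. In particular, at least $C^{-1}(\rho-\eta)^k$ strings of length $k$ occur.*

*(d) If $\rho<1$, any two orbits in $U$ with the same first active neuron and the same spike numbers converge exponentially, burst by burst. Every orbit that stays a positive distance from ties tends to a stable periodic orbit.*

Below, $C$ denotes positive constants that may change from line to line.

## III. Dynamics of the averaged network

Just after a spike, let $x$ be the value of $h$ in the neuron that fired. Let $y$ and $w$ be the values of $h$ and $s$ in its partner, and write $z=(x,y)$.

In the limit $\delta=0$ we have $w=0$. The next interspike interval is $\sigma/x$, and during it the partner climbs to

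$$\xi=\sigma y/x .$$

The partner takes over when $\xi$ exceeds $1$.

Let $\bar\alpha(\xi)$ and $\bar\gamma(\xi)$ be the means of $\alpha$ and $\gamma$ over $[0,\xi]$, and put $H=\bar\alpha/\bar\gamma$. This is a weighted mean of the nonincreasing function $h_\infty$, so it is positive and nonincreasing. By (R), $\bar\gamma\le\gamma_a$ for $\xi\le1$.

To leading order, one interspike interval changes $z$ by $\varepsilon X(z)$, where

$$
X=(-\sigma\gamma_a,\;B),\qquad B=\frac1y\int_0^{\xi}(\alpha-\gamma y)\,ds=\frac{\sigma}{x}\,\bar\gamma(\xi)\big(H(\xi)-y\big). \tag{4}
$$

Let $\Phi^\nu$ be the flow of $dz/d\nu=X(z)$. The time $\nu$ is $\varepsilon$ times the number of spikes. Let $\nu(z)$ be the time needed to reach $\xi=1$, with $\nu(z)=0$ if $\xi\ge1$. The averaged burst map is

$$P(z)=R\,\Phi^{\nu(z)}(z),\qquad R(x,y)=(y,x).$$

**Lemma 1.** *Every orbit with $x,y>0$ and $\xi<1$ reaches $\xi=1$, and $\xi$ increases along it at a positive rate. The map $P$ has a fixed point $z_-=(u,\sigma u)$ that attracts the positive quadrant, uniformly on compact sets. The eigenvalues of $DP(z_-)$ are $0$ and some $\mu\in(0,1)$.*

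*Proof.* From (4),

$$
\frac{d\xi}{d\nu}=\frac{\sigma\xi}{x}\Big(\frac{\bar\alpha}{y}+\gamma_a-\bar\gamma\Big)>0,\qquad
\frac{d\ln y}{d\ln\xi}=\Psi:=1-\frac{\gamma_a y}{\bar\alpha+(\gamma_a-\bar\gamma)y}. \tag{5}
$$

The function $\Psi$ has the sign of $H-y$. Hence $y$ stays in a compact subset of $(0,\infty)$ until $\xi=1$.

After at most two steps, $P$ takes any point to the ray $y=\sigma x$, on which $\xi=\sigma^2$. On this ray it acts as $(u,\sigma u)\mapsto(u',\sigma u')$. Since $\partial_y\Psi<0$, we have $0<d\ln u'/d\ln u<1$.

As $u\to0$, $\Psi\to1$ and so $u'/u\to1/\sigma>1$. On the other hand, $u'\le\max(\sigma u,H(0))$. Thus there is exactly one fixed point. It satisfies $u\le H(0)$ and attracts the ray monotonically. ∎

From now on $u$ is this fixed value. The averaged burst runs from $z_-$ to $z_+=(\sigma u,u)$. Its length in $\nu$ and its duration in the original time are

$$
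\nu_*=\frac{(1-\sigma)u}{\sigma\gamma_a},\qquad T_b=\int_0^{\nu_*}\frac{\sigma\,d\nu}{x}=\frac{\ln(1/\sigma)}{\gamma_a}.
$$

A small perturbation of the actual network usually leaves the spike number unchanged. We therefore linearize at *fixed* $\nu_*$:

$$
D\Phi^{\nu_*}(z_-)=\begin{pmatrix}1&0\\ c&d\end{pmatrix},\qquad M=R\,D\Phi^{\nu_*}(z_-)=\begin{pmatrix}c&d\\1&0\end{pmatrix}.
$$

The first matrix carries $X(z_-)$ to $X(z_+)$. Hence

$$
d=\exp\int_0^{\nu_*}\partial_yB\,d\nu,\qquad c=\frac{d\,B(z_-)-B(z_+)}{\sigma\gamma_a}. \tag{6}
$$

Since $\partial_yB=\xi y^{-2}\big(\alpha(\xi)-\bar\alpha(\xi)-\gamma(\xi)y\big)<0$, we have $0<d<1$. The eigenvalues of $M$ are real, with moduli $\rho$ and $d/\rho<1$, where

$$
\rho=\tfrac12\big(|c|+\sqrt{c^2+4d}\,\big),\qquad \rho>1\iff |c|+d>1. \tag{7}
$$

Finally, put

$$\chi=\nabla\xi(z_+)\cdot X(z_+)>0,\qquad b=RX(z_+),\qquad \ell v=\chi^{-1}\nabla\xi(z_+)\cdot Rv .$$

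Differentiating the condition $\xi=1$ gives

$$
\nabla\nu(z_-)=-\ell M,\qquad DP(z_-)=M-b\,\ell M. \tag{8}
$$

We extend $M,\ell,b,P$ to states $\zeta=(z,w)$ by ignoring $w$ and giving outputs a zero $w$-component.

## IV. Synchronization of bursts

Continue (3) smoothly a little past threshold. Let $\Delta(\zeta)$ be the partner's value of $s-1$ when the active neuron next reaches threshold.

If $\Delta\le0$, the active neuron fires again and the new state is $S(\zeta)$. If $\Delta>0$, the partner fires first and the new state is $Q(\zeta)$. The maps $S$, $Q$ and $\Delta$ are smooth. They depend on which neuron is active, and all estimates below hold for both.

Define

$$
\mathcal B_n=Q\circ S^{n-1},\qquad \Delta_n=\frac{\Delta\circ S^{n-1}}{\chi\varepsilon}.
$$

If $\zeta$ is the state after the first spike of a burst, the spike number $N(\zeta)$ is the first $n$ with $\Delta_n(\zeta)>0$. The burst map is $\mathcal B(\zeta)=\mathcal B_{N(\zeta)}(\zeta)$. It is discontinuous where $N$ changes.

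**Lemma 2.** *For every $\eta>0$ there are $r\in(0,\eta)$ and a small compact convex neighborhood $U$ of $(z_-,0)$ with the following properties for small $\delta$.*

*(i) $\mathcal B(U)$ lies in a compact subset of the interior of $U$, and $|\varepsilon N-\nu_*|<r/2$ on $U$. Every orbit in Theorem 1 enters $U$ within a bounded number of bursts.*

*(ii) For $|\varepsilon n-\nu_*|<r$, the maps $\mathcal B_n$ and $\Delta_n$ are smooth on all of $U$, and*

$$
\begin{aligned}
\|D\mathcal B_n-M\|&<\eta, & |\mathcal B_{n+1}-\mathcal B_n-\varepsilon b|&<\eta\varepsilon,\\
\|\varepsilon\nabla\Delta_n-\ell M\|&<\eta, & |\Delta_{n+1}-\Delta_n-1|&<\eta .
\end{aligned} \tag{9}
$$

*Proof.* By smooth dependence on parameters, the following hold in $C^1$ on compact sets:

$$
S=\big(z+\varepsilon\tilde X(z,w),\,O(\delta)\big),\qquad Q=\big(Rz+O(\varepsilon),\,O(\delta)\big),\qquad \Delta=w+\xi-1+O(\delta).
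$$

Here $\tilde X$ is bounded in $C^1$, and $\tilde X$ and $D_z\tilde X$ differ from $X$ and $DX$ by $O(\delta+|w|)$.

*Orbits.* Write $(z_n,w_n)=S^n(z,w)$. Then $w_n=O(\delta)$ for $n\ge1$. So $z_n$ is a perturbed Euler approximation, and $z_n=\Phi^{\varepsilon n}(z)+O(\delta)$ for bounded $\varepsilon n$. Since $\xi$ increases at a positive rate,

$$
\varepsilon N=\nu(z)+O(\delta),\qquad \mathcal B(\zeta)=P(\zeta)+O(\delta).
$$

This holds near $(z_-,0)$. It also holds uniformly on compact sets of $z$ when $w=O(\delta)$, which is the case after any spike.

Choose a norm with $\|DP(z_-)\|<1$. Take $r$ small, and let $U$ be a sufficiently small ball in this norm. Lemma 1 then gives (i).

*Derivatives.* A tangent vector $(p_n,q_n)$ along the orbit satisfies, for $n\ge1$,

$$
p_{n+1}=p_n+\varepsilon\big(DX(z_n)+O(\delta)\big)p_n+O(\varepsilon|q_n|),\qquad |q_{n+1}|\le C\delta\,(|p_n|+|q_n|).
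$$

The first step obeys the same bound on $q$ and changes $p$ by $O(\varepsilon)$. The quantity $\max(|p_n|,|q_n|)$ grows by at most a factor $1+C\varepsilon$ per step, so it stays bounded.

For a unit initial vector this gives $q_n=O(\delta)$ for $n\ge1$. The discrete Gronwall inequality then gives $p_n=D\Phi^{\varepsilon n}(z)p_0+O(\delta)$. Composing with $Q$ and $\Delta$ yields the left column of (9), once $r$, $U$ and $\delta$ are small.

*Increments.* We have $|w_{n+1}-w_n|\le C\delta\,(\varepsilon+|w_n-w_{n-1}|)$. Hence

$$|w_{n+1}-w_n|\le C\delta\varepsilon+C2^{-n}=o(\varepsilon)\quad\text{for } n\ge\nu_*/(2\varepsilon).$$

Also, $(z_{n+1}-z_n)/\varepsilon$ is close to $X(z_+)$ for the $n$ in question. Applying $Q$ and $\Delta$ gives the right column. ∎

*Proof of Theorem 1(a).* Here and below, we apply Lemma 2 with a smaller $\eta$ whenever needed. Alternation and the estimate of $\varepsilon N$ follow from (i). The duration is $\varepsilon$ times a sum of $N$ interspike intervals, which is a Riemann sum for $T_b$ up to a small error.

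Now take two states $\zeta,\tilde\zeta\in U$ with the same neuron active and with spike numbers $N$ and $N+j$. Put $v=\tilde\zeta-\zeta$. Both $\Delta_N(\zeta)$ and $\Delta_{N+j}(\tilde\zeta)$ lie in $(0,1+\eta)$. So (9) and the convexity of $U$ give

$$
\varepsilon j=-\ell Mv+O(\varepsilon)+O(\eta|v|). \tag{10}
$$

By (8), (9) and (10), the difference after one burst is

$$
v'=Mv+\varepsilon jb+O\big(\eta(|v|+\varepsilon|j|)\big)=DP(z_-)v+O(\varepsilon)+O(\eta|v|).
$$

In the norm chosen above, $\|v'\|\le\mu'\|v\|+C\varepsilon$ with a fixed $\mu'<1$. After $C\ln(1/\varepsilon)$ bursts we thus have $|v|\le C\varepsilon$, and (10) gives $|j|\le C$.

At fixed spike number, the duration has bounded derivative on $U$, by the bound on tangent vectors. Each extra spike adds $O(\varepsilon)$. So the durations differ by $O(\varepsilon)$. To compare two bursts on one orbit, take the second orbit to be a shift of the first by an even number of bursts. ∎

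## V. Chaotic and regular spike patterns

*Proof of Theorem 1(b).* Split $\mathbb R^3=L^u\oplus L^s$. Here $L^u$ is spanned by the eigenvectors of $M$ whose eigenvalues have modulus $\rho$, and $L^s$ by the others.

Choose a norm $\max(|v^u|,|v^s|)$ in which $M$ multiplies lengths by $\rho$ on $L^u$, and by at most some $\rho'<\rho$ on $L^s$. Every matrix close enough to $M$ has norm at most $\rho+\eta$. It also preserves the cone $|v^s|\le|v^u|$, and multiplies lengths there by at least $\rho-\eta$.

By (9), this applies to the derivative of every branch along every orbit in $U$. The finitely many branches used before entering $U$ are local diffeomorphisms, being composed of transversal passages between sections and the invertible kick in (2). They do not affect the exponents. ∎

The same estimates control finite differences. If two states of $U$ have the same spike number $N$, then

$$
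\mathcal B(\tilde\zeta)-\mathcal B(\zeta)=\tilde M(\tilde\zeta-\zeta), \tag{11}
$$

where $\tilde M$ is the mean of $D\mathcal B_N$ over the segment joining them. This matrix is close to $M$ even if the segment crosses a discontinuity of $\mathcal B$, because $\mathcal B_N$ is smooth on all of $U$.

*Proof of Theorem 1(c).* Consider two states on a line parallel to a fixed vector of $L^u$, with the same first $k$ spike numbers. By (11), their distance grows by at least $(\rho-\eta)^k$. Both remain in $U$, so their initial distance is at most $C(\rho-\eta)^{-k}$. Fubini's theorem gives the volume bound. The sets for all strings cover $U$, which gives the count.

Each infinite sequence is therefore produced by a null set. There are only countably many eventually periodic sequences, so together they are produced by a null set. The maps leading from initial data into $U$ are piecewise submersions, so the preimage of this set is null too. ∎

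*Proof of Theorem 1(d).* The first claim follows from (11), since $\rho+\eta<1$.

If an orbit $\zeta_k$ stays away from ties, there is $\beta>0$ such that every state of $U$ within $\beta$ of $\zeta_k$ has the same spike number as $\zeta_k$. By compactness, $|\zeta_k-\zeta_{k'}|<\beta$ for some $k<k'$ of equal parity. Induction with (11) gives

$$|\zeta_{k+j}-\zeta_{k'+j}|<(\rho+\eta)^j\beta\qquad\text{for all } j\ge0.$$

So the orbit converges to a periodic one. The limit avoids ties, and it is stable by (11). ∎

## VI. PIR mechanism for chaos

We now determine which kinetics give $\rho>1$.

**Theorem 2.**

*(a) Fix $E,\theta,m,\alpha,\gamma$, with $\alpha=0$ near $\theta$, and let $V_r\to\theta$. Then $\rho\ge1/(C\sigma)$. Thus a sufficiently shallow reset gives chaos for any such kinetics.*

*(b) Suppose $\tau_h$ is constant, and put*

$$
\kappa=\frac{H(1)}{H(\sigma^2)},\qquad K=\int_{\sigma^2}^1\frac{H(1)}{H(\xi)}\,d\xi .
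$$

*Then*

$$
d=\sigma\kappa,\qquad c=\frac{1-(1+\sigma)K-\sigma^3\kappa}{\sigma}, \tag{12}
$$

*and $\rho-1$ has the sign of $(1-\sigma)(1+\sigma^2\kappa)-(1+\sigma)K$.*

*Proof.* (a) In the original time $t\in[0,T_b]$, the averaged burst satisfies

$$\dot y=\bar\gamma\,(H-y),\qquad \xi=(y/u)\,e^{-\gamma_a(T_b-t)},\qquad y\le H(0).$$

Variation of constants gives

$$
u-H(1)=\big(\sigma u-H(1)\big)e^{-\int_0^{T_b}\bar\gamma}+\int_0^{T_b}\bar\gamma\,\big(H(\xi)-H(1)\big)e^{-\int_t^{T_b}\bar\gamma}\,dt .
$$

As $\sigma\to0$ we have $T_b\to\infty$, so the first term tends to zero. The integrand is nonnegative, so $u\ge H(1)/2$ for small $\sigma$.

Consequently $\xi\le1/2$ whenever $T_b-t\ge t_0$, with $t_0$ independent of $\sigma$. Since $h_\infty$ is nonincreasing and not constant, $H(1/2)>H(1)$. Integrating over $t_0\le T_b-t\le t_0+1$ therefore gives $u-H(1)\ge1/C$.

By (4), $B(z_+)\le-1/C$, while $B(z_-)>0$ for small $\sigma$. Now (6) and (7) give $\rho\ge c\ge1/(C\sigma)$.

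(b) For constant $\gamma$, Eq. (5) reads $d\xi/d\nu=\sigma^2\gamma H/x^2$. Hence

$$\int^\xi\frac{d\xi}{H}-\frac{\sigma}{x}$$

is conserved. Comparing $z_-$ and $z_+$ gives $H(1)/u=K/(1-\sigma)$. Varying the initial $y$ at fixed $x$ gives $d=\sigma\kappa$. Therefore

$$
\frac{B(z_+)}{\gamma}=\frac{K}{1-\sigma}-1,\qquad \frac{d\,B(z_-)}{\gamma}=\sigma^2\Big(\frac{K}{1-\sigma}-\sigma\kappa\Big),
$$

and (6) yields (12).

Since $K\le1-\sigma^2$ and $\kappa<1$,

$$c+1-d=(1+\sigma)(1-K-\sigma^2\kappa)/\sigma>0 .$$

So $|c|+d-1$ has the sign of $c+d-1$. By (12), this is the sign stated. ∎

Both regimes occur. Take constant $\tau_h$ and $\sigma=1/2$, and let $h_\infty$ approach a step at $V_r$. Then $\kappa$ and $K$ tend to $1/2$, and the expression in (b) tends to $9/16-3/4<0$. This case is regular.

For the activation and inactivation curves used in [5], a constant $\tau_h$ and the voltage levels given in Appendix A, we obtain $\rho>5$.

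## VII. Neurons with smooth spikes

We now replace rule (2) by sodium and potassium currents and a smooth synapse. With $\omega$ setting the spike width, the equations are

$$
\begin{aligned}
C_m\dot V_i&=f_i(V_i)+g\,h_i\,m(V_i)+\frac{C_m}{\omega}\big[J(V_i,a_i)-G\,\Sigma(V_j)(V_i-E)\big],\\
\omega\dot a_i&=r_K\big(a_\infty(V_i)-a_i\big),\qquad \dot h_i=\alpha(V_i)-\gamma(V_i)h_i,\\
J&=g_{Na}m_{Na}(V)(E_{Na}-V)-g_Ka\,(V-E_K).
\end{aligned} \tag{13}
$$

We require two properties of the spike currents. Appendix B shows that they can be met.

**(S1)** $m_{Na}$ vanishes for $V\le\theta$ and is positive above $\theta$. The nonnegative functions $a_\infty$ and $\Sigma$ vanish for $V\le\theta_1$, where $\theta<\theta_1<E_{Na}$.

**(S2)** The solution of $dV/d\tau=J$, $da/d\tau=r_K(a_\infty-a)$ starting at $(\theta_1,0)$ tends to $(V_r,0)$, and $\int\Sigma\,d\tau=1$ along it.

**Theorem 3.** *Let $\rho>3$. For all sufficiently large $g$ and $G$, and all $\omega<\omega_0(g,G)$, system (13) has orbits that burst in strict alternation forever. For every $k$, these orbits realize at least $(\lceil\rho\rceil-2)^k$ strings of $k$ spike numbers. They realize uncountably many infinite sequences.*

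*Proof.* We first compare (13) with (1)–(2). Then we use a path-stretching argument of the kind developed for topological horseshoes [15].

*Step 1: convergence away from ties.* Fix $g$ and $G$. Between spikes, if $0\le a_i\le\omega^2$, system (13) differs from (1) by $O(\omega)$.

Suppose $V_i$ reaches $\theta$ while $V_j$ is below $\theta$ by a fixed margin. The drift in (1) is positive near $\theta$, and $J$ is bounded below by a positive constant on $[\theta+\beta,\theta_1]$ for any small $\beta>0$. So the passage to $\theta_1$ takes time at most $C\beta+C_\beta\,\omega$. As $\beta$ is arbitrary, this time tends to zero with $\omega$.

From then on, in the time $\tau=t/\omega$, the system is an $O(\omega)$ perturbation of the one in (S2), together with

$$dV_j/d\tau=-G\,\Sigma(V_i)(V_j-E).$$

Follow it for a long fixed $\tau$, until $(V_i,a_i)$ is close to $(V_r,0)$. Afterwards $\Sigma=0$ and $a_i$ decays exponentially, so its remaining effect on $V_i$ is proportional to its current small value. At time $\sqrt\omega$ after the crossing of $\theta_1$, rule (2) therefore holds up to a uniform error $e(\omega)\to0$, and $a_1,a_2\le\omega^2$.

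Let $\mathcal U$ be the set of states with $\zeta\in U$, with the active voltage within $e(\omega)$ of $V_r$, and with $0\le a_1,a_2\le\omega^2$. Record the state at time $\sqrt\omega$ after the first spike of each burst.

Over any compact subset of $U$ with constant spike number $n$ and no ties, this defines a continuous map into $\mathcal U$. Its $\zeta$-component tends uniformly to $\mathcal B_n$ as $\omega\to0$.

*Step 2: transversality.* Since $\rho>3$, the space $L^u$ is a line. It is spanned by $(\lambda,1,0)$, where $\lambda$ is the eigenvalue with $|\lambda|=\rho$.

The functional $\ell$ is a positive multiple of $\sigma v_1-v_2$. Along the ray $y=\sigma x$ we have $\nu=(u-\sigma u')/(\sigma\gamma_a)$, whose derivative at the fixed point is $(1-\sigma\mu)/(\sigma\gamma_a)>0$. By (8), this means

$$1-\sigma c-\sigma^2d>0 .$$

So $1/\sigma$ is not an eigenvalue of $M$, and $\ell$ does not vanish on $L^u$.

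*Step 3: stretching.* Fix a small $\beta>0$, then take $\eta\ll\beta$ in Lemma 2, and finally take $\omega$ small. Call a path in $\mathcal U$ *wide* if the differences $v$ of its $\zeta$-components satisfy:

- $|\ell v|\le\varepsilon$ and $|v^s|\le\beta\varepsilon$ for every pair of points;
- $|\ell v|\ge(1-3\beta)\varepsilon$ for the two endpoints.

A segment along $L^u$ gives a wide path. By Step 2, $|v|\le C\varepsilon$ on every wide path.

Let $N$ be the spike number at one endpoint. By (9), the change of $\Delta_N$ between the endpoints is

$$\ell Mv/\varepsilon+O(\eta)=\lambda\,\ell v/\varepsilon+O(\beta).$$

Its modulus is at least $\rho-O(\beta)>\lceil\rho\rceil-1$. So the range of $\Delta_N$ contains at least $\lceil\rho\rceil-2$ intervals $[j,j+1]$, with bounded integers $j$.

Also $\Delta_{N-j}=\Delta_N-j+O(\eta)$. Hence, for at least $\lceil\rho\rceil-2$ values of $n$, there is a closed subpath on which $\Delta_n$ stays in $[\beta,1-\beta]$ and runs from one end of this interval to the other. On that subpath $\Delta_{n-1}<0<\Delta_n$. The spike number is thus $n$, and there are no ties.

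For two points of the subpath, (9) shows that the difference $v'$ of their images under $\mathcal B_n$ satisfies

$$
|v'^s|\le(d/\rho)\beta\varepsilon+O(\eta\varepsilon),\qquad \ell v'=\varepsilon\cdot(\text{difference of }\Delta_n)+O(\eta\varepsilon).
$$

So the image meets the conditions for a wide path, with a margin of order $\beta\varepsilon$. By Step 1, the image under the smooth system is wide as well, once $\omega$ is small.

Repeat the construction for each burst in turn. It produces a tree of nested compact subpaths of the initial segment. Each node has at least $\lceil\rho\rceil-2\ge2$ children with distinct spike numbers. Every infinite branch has nonempty intersection, and a point of that intersection gives the required orbit. ∎

## VIII. Conclusions

With strong rebound and strong inhibition, the HCO (1)–(2) always locks in anti-phase. The burst duration approaches $\gamma_a^{-1}\ln(1/\sigma)$, and its fluctuations are $O(1/g_{Ca})$.

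The averaged equations have a globally stable cycle in every case, so they miss the distinction between regular and chaotic spike patterns. That distinction is made by the linearization at fixed spike number. When $\rho>1$, increasing $g_{Ca}$ tightens the bound on the burst timing, yet the Lyapunov exponent stays near $\ln\rho$ per burst. For $\rho\neq1$, neither conclusion requires tuning of parameters.

Several questions remain open. We have not estimated $g_0$ and $G_0$. We have not included the calcium-activated potassium current of [5] or its endogenous bursters. For $\rho<1$, orbits that accumulate on ties are shown to be linearly stable, but not to be asymptotically periodic. In the smooth system, Theorem 3 gives a chaotic set of orbits without showing that it attracts.

## Appendix A: Boltzmann gating curves

With voltages in mV, the curves used in [5] are

$$m_\infty=\frac1{1+q},\quad q=e^{-(V+52)/7.4},\qquad h_\infty=\frac1{1+e^{(V+80)/5}} .$$

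Take $E=-80$, $V_r=-20$, $\theta=0$, $E_{Ca}=120$ and a constant $\tau_h$. Multiply $h_\infty$ by a smooth nonincreasing cutoff that falls from $1$ at $-30$ to $0$ at $-20$. This changes it by less than $e^{-10}$ and ensures (R).

An antiderivative of $(1+q)^2$ is $V-14.8q-3.7q^2$. The integrals of $(1+q)^2$ over $[-80,-77]$, $[-77,-73]$ and $[-73,0]$ lie in $(4190,4200)$, $(2280,2295)$ and $(1400,1410)$, respectively. Bounding $120-V$ on each interval gives

$$39<\Lambda<45,\qquad \xi_0:=s(-77)>0.46,\qquad 1-\xi_1:=1-s(-73)>0.16 .$$

Since $q<0.014$ on $[-20,0]$, we also have $\sigma<0.005$.

Next, $h_\infty(-73)<0.56\,h_\infty(-77)\le0.56\,H(\xi_0)$. By monotonicity,

$$H(1)\le H(\xi_0)\big(\xi_1+0.56(1-\xi_1)\big),\qquad K\le\xi_0\frac{H(1)}{H(\xi_0)}+1-\xi_0 .$$

Hence $1-K\ge0.44\,\xi_0(1-\xi_1)>0.032$. By (12),

$$\rho\ge c>0.032/\sigma-1-\sigma^2>5 .$$

## Appendix B: Conductance-based spike generator

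Let $\theta<\theta_1<\theta_2<\theta_3<E_{Na}$, and let $E_K$ range over a small interval around $V_r$. For $V\geq\theta$, the voltage decreases exactly when $a$ exceeds

$$a_0(V)=\frac{g_{Na}m_{Na}(V)(E_{Na}-V)}{g_K(V-E_K)} .$$

Choose a smooth sigmoid $m_{Na}$ satisfying (S1), steep enough that $a_0(\theta_3)>\max_{[\theta,\theta_2]}a_0$. Choose $g_K$ so large that $\max a_0<1$. Let $a_\infty$ rise from $0$ at $\theta_1$ to $1$ at $\theta_2$, and equal $1$ above $\theta_2$.

For small $r_K$, the orbit from $(\theta_1,0)$ crosses $\theta_3$ while $a$ is still small. It cannot stay above $\theta_2$, because $a$ would tend to $1$ and force $V$ down. When it recrosses $\theta_3$ we have $a\ge a_0(\theta_3)$, and $a$ keeps increasing until $V=\theta_2$.

Since $r_K$ is small, $V$ then falls to $\theta$ in bounded time. It arrives with a value $a=a_\theta$ that is bounded away from zero. Below $\theta$ the equations integrate explicitly, and

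$$a\to0,\qquad V\to E_K+(\theta-E_K)\,e^{-g_Ka_\theta/r_K}.$$

This limit is continuous in $E_K$ and tends uniformly to $E_K$ as $r_K\to0$. It therefore equals $V_r$ for some $E_K$. Finally, take for $\Sigma$ any smooth sigmoid that vanishes exactly for $V\le\theta_1$, scaled so that $\int\Sigma\,d\tau=1$.

## References

1. I. Omelchenko, M. Rosenblum and A. Pikovsky, Eur. Phys. J. Spec. Top. **191**, 3 (2010).
2. E. Marder and R. L. Calabrese, Physiol. Rev. **76**, 687 (1996).
3. X.-J. Wang and J. Rinzel, Neural Comput. **4**, 84 (1992).
4. S. Daun, J. E. Rubin and I. A. Rybak, J. Comput. Neurosci. **27**, 3 (2009).
5. R. Nagornov, G. Osipov, M. Komarov, A. Pikovsky and A. Shilnikov, arXiv:1412.2058; Commun. Nonlinear Sci. Numer. Simul. **36**, 175 (2016).
6. K. Pusuluri, H. Ju and A. L. Shilnikov, "Hierarchical emergence of network bursting in a four-cell central pattern generator model," arXiv:2609.13858.
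7. V. Matveev, A. Bose and F. Nadim, J. Comput. Neurosci. **23**, 169 (2007).
8. J. P. Newman and R. J. Butera, "Mechanism, dynamics, and biological existence of multistability in a large class of bursting neurons," arXiv:0810.1544.
9. J. E. Rubin, J. Signerska-Rynkowska, J. D. Touboul and A. Vidal, "Wild oscillations in a nonlinear neuron model with resets: (I)," arXiv:1611.02740.
10. G. Haller and G. Stépán, J. Nonlinear Sci. **6**, 415 (1996).
11. P. Kowalczyk and P. Glendinning, "Micro-chaos in relay feedback systems with bang-bang control and digital sampling," IFAC World Congress (2011); see also P. Glendinning and P. Kowalczyk, arXiv:0901.3069.
12. G. D. Smith, C. L. Cox, S. M. Sherman and J. Rinzel, J. Neurophysiol. **83**, 588 (2000).
13. J. Laudanski, C. Sumner and S. Coombes, Phys. Rev. E **82**, 011924 (2010).
14. D. Somers and N. Kopell, Biol. Cybern. **68**, 393 (1993).
15. J. Kennedy and J. A. Yorke, Trans. Amer. Math. Soc. **353**, 2513 (2001).
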